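\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sat}{\operatorname{sat}}

\title{Small subsets with almost full sumset:\\ Sharp exponents for saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a subset of an abelian group with bounded doubling. Fox, Luo, Pham and Zhou asked how large a subset $A'\subseteq A$ must be in order to guarantee $|A+A'|\ge(1-\epsilon)|A+A|$, where the known lower bound was of order $|A|^{1/2}$. We determine the exponent over the integers, over $\Z_p$, and over vector spaces of fixed prime characteristic. Over $\Z$ and $\Z_p$ the answer is $|A|^{1-o(1)}$, and this already occurs at every doubling constant larger than $2$. Over $\F_p^n$ it is $|A|^{\gamma_p+o(1)}$ for an explicit $\gamma_p<1$, with $\gamma_2=0.811\ldots$. We also find the sharp tradeoff between the number of translates used and the number of sums missed, one endpoint of which is a theorem of Ellenberg. Finally, we show that over $\F_p^n$, once a small fraction of one summand is removed, only $\exp((\log|A|)^{1/2+o(1)})$ translates are needed. This is a positive answer to a quantitative form of a question of Bollob\'as, Leader and Tiba. The exponent $1/2$ is best possible over $\F_2^n$, and the statement is false over $\Z$.
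\end{abstract}

\section{Introduction}

The sumset $A+B=\{a+b:a\in A,\,b\in B\}$ of two finite subsets of an abelian group is a union of $|B|$ translates of $A$. When $A+B$ is small these translates overlap heavily, and it is natural to expect that most of them are redundant. Bollob\'as, Leader and Tiba \cite{BLT} showed that a bounded number of translates is often enough to attain the Cauchy--Davenport bound. Fox, Luo, Pham and Zhou \cite{FLPZ} went further: if $A$ has doubling $\kappa=|A+A|/|A|$, then some $s$ translates of $A$ by its own elements cover $\Omega(\min(\kappa^{1/3},s)|A|)$ sums.

This paper concerns the number of translates needed to recover nearly the whole sumset. For $0\le\epsilon<1$, let
\[
\sat_\epsilon(A)=\min\{|A'|:A'\subseteq A,\ |A+A'|\ge(1-\epsilon)|A+A|\}.
\]
For sets of bounded doubling, the case $\epsilon=0$ is fairly well understood. It is shown in \cite{FLPZ} that $\sat_0(A)=o(|A|)$ in every abelian group, and that over $\Z$ there is no power saving, because of Behrend's construction \cite{Beh}. Over $\F_p^n$, Ellenberg \cite{Ell} obtained a power saving whose exponent is that of the cap-set bound \cite{CLP,EG}, and this exponent is optimal \cite{FLPZ,KSS}.

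In these lower bound constructions, the sums that are shown to be hard to reach form a vanishing fraction of $A+A$, so they say nothing about fixed $\epsilon>0$. Fox, Luo, Pham and Zhou \cite[Question 7.1]{FLPZ} asked for the answer in that case. They observed that $\Omega(|A|^{1/2})$ translates can be necessary, and asked in particular whether $|A|^{1-o(1)}$ are needed over $\Z$ or $\Z_p$. We answer this question, and find the exact exponent over $\F_p^n$ as well.

\vspace{0.2cm}
\noindent{\bf Saturation over the integers.} Our first result shows that ignoring a constant fraction of the sumset gives no power saving over $\Z$. This is so just above doubling $2$, and for larger doubling it is so even if we only want one percent of the sumset.

\begin{thm}\label{thm:Z}
There is an absolute constant $C$ such that the following holds. Suppose that either
\begin{itemize}
\item[(a)] $\lambda>2$, and $\epsilon>0$ is sufficiently small in $\lambda$; or
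\item[(b)] $0<\epsilon<1$, and $\lambda$ is sufficiently large in $\epsilon$.
\end{itemize}
Then for all sufficiently large $n$ there is $A\subset\Z$ with $|A|=n$, $|A+A|\le\lambda n$ and
\[
\sat_\epsilon(A)\ge n^{1-C/\log\log n}.
\]
The same holds in $\Z_p$ for every prime $p\ge C'n$, where $C'$ depends only on $\lambda$ and $\epsilon$.
\end{thm}

\noindent{\bf Saturation over vector spaces.} For a prime $p$ and $0<\theta\le1/2$, define $h_p(\theta)$ by
\begin{equation}\label{eq:h}
p^{h_p(\theta)}=\min_{0<x\le1}x^{-\theta(p-1)}(1+x+\dots+x^{p-1}).
\end{equation}
The function $h_p$ is strictly increasing, $h_p(1/2)=1$, and $h_p(1/3)$ is the cap-set exponent. Let $\gamma_p=h_p(1/4)$. For example, $\gamma_2=2-\frac34\log_23=0.811\ldots$ and $\gamma_3=0.820\ldots$.

\begin{thm}\label{thm:F}
Fix a prime $p$ and $0<\epsilon<1$.
\begin{itemize}
\item[(a)] If $A$ is a subset of a vector space over $\F_p$ with $|A+A|\le\lambda|A|$, then
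\[
\sat_\epsilon(A)\le|A|^{\gamma_p}\exp\big(O_{p,\lambda,\epsilon}(\sqrt{\log|A|})\big).
\]
\item[(b)] There are arbitrarily large subsets $A$ of vector spaces over $\F_p$ with $|A+A|=O_{p,\epsilon}(|A|)$ and $\sat_\epsilon(A)\ge|A|^{\gamma_p-o(1)}$.
\end{itemize}
\end{thm}

The same proof gives the entire curve between Theorem \ref{thm:F} and Ellenberg's theorem.

\begin{thm}\label{thm:curve}
Fix a prime $p$ and $1/4<\theta\le1/3$.
\begin{itemize}
\item[(a)] If $A$ is a subset of a vector space over $\F_p$ with $|A+A|\le\lambda|A|$, then there is $A'\subseteq A$ of size $O_{p,\lambda}(|A|^{h_p(\theta)})$ such that $A+A'$ misses only $O_{p,\lambda}(|A|^{h_p(1-2\theta)})$ elements of $A+A$.
\item[(b)] For every $\delta>0$, there are arbitrarily large such sets $A$, with $\lambda=p^2$, for which $A+A'$ misses at least $|A|^{h_p(1-2\theta)-\delta}$ elements of $A+A$ whenever $A'\subseteq A$ and $|A'|\le|A|^{h_p(\theta)-\delta}$.
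\end{itemize}
\end{thm}

The upper bounds follow Ellenberg's use of the polynomial method, and most of the work is in the lower bounds. The usual way to match the polynomial method \cite{KSS} is to hash into a cyclic group and keep only the elements that land in a Behrend set, following Coppersmith and Winograd \cite{CW}. This discards all but a vanishing fraction of the sums, which we cannot afford. Instead, we color almost all of the cyclic group so that few elements are midpoints of monochromatic pairs, and we keep all the color classes at once. To stop different classes from interfering, we attach short labels to the elements. Two labels of the same color can add up to anything, while two labels of different colors always add up to something atypical. A typical sum is then reachable, but only through pairs with equal hash values.

\vspace{0.2cm}
\noindent{\bf Saturation after removing a few elements.} Let $|A|=|B|$ and $|A+B|=O(|A|)$. Bollob\'as, Leader and Tiba \cite{BLT} proved that after a small fraction of \emph{each} of $A$ and $B$ is removed, a bounded number of translates covers almost all of the remaining sumset. They asked whether it is enough to remove elements from $A$ alone \cite[Question 5]{BLT}. The answer is negative \cite[Theorem 1.8]{FLPZ}, and the proof there shows that $\exp(\Omega(\sqrt{\log|A|}))$ translates can be necessary over $\F_2^n$. We show that this construction is essentially the worst case, so that the answer becomes positive in vector spaces if ``bounded'' is relaxed to ``subpolynomial''. Over the integers, many more translates can be required.

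\begin{thm}\label{thm:prune}
\leavevmode
\begin{itemize}
\item[(a)] Fix a prime $p$ and $\lambda,\epsilon>0$. Let $A,B$ be sufficiently large subsets of a vector space over $\F_p$ with $|A|=|B|$ and $|A+B|\le\lambda|A|$. Then there are $A^*\subseteq A$ and $B'\subseteq B$ with $|A^*|\ge(1-\epsilon)|A|$,
\[
|B'|\le\exp\big(O_{p,\lambda}\big((\log|A|)^{1/2}(\log\log|A|)^{3/2}\big)\big),
\]
and $|A^*+B'|\ge(1-\epsilon)|A^*+B|$.
\item[(b)] There are arbitrarily large $A,B\subset\Z$ with $|A|=|B|$ and $|A+B|\le100|A|$ such that $|A^*+B'|\le\frac{299}{300}|A^*+B|$ for all $A^*\subseteq A$ and $B'\subseteq B$ with $|A^*|\ge|A|/2$ and $|B'|\le|A|^{1/(50\log\log|A|)}$.
\end{itemize}
\end{thm}

\noindent\textbf{Organization of the paper.} Section \ref{sec:tools} contains the coloring and the labels. In Section \ref{sec:Z} we prove Theorem \ref{thm:Z}, in Section \ref{sec:F} we prove Theorems \ref{thm:F} and \ref{thm:curve}, and in Section \ref{sec:prune} we prove Theorem \ref{thm:prune}. Section \ref{sec:conc} describes what remains open.

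\vspace{0.2cm}
\noindent\textbf{Notations and conventions.} Logarithms are natural unless a base is shown, and $H$ denotes Shannon entropy. We write $[m]=\{1,\dots,m\}$, and $[a,b)$ and $[a,b]$ denote intervals of integers. Subscripts in asymptotic notation indicate what the implied constant may depend on. We use Hoeffding's inequality in the following form: if $S$ is a sum of $n$ independent random variables, each with values in a range of length $L$, then each of the events $S\ge\E S+u$ and $S\le\E S-u$ has probability at most $\exp(-2u^2/(nL^2))$.

\section{Colorings and labels}\label{sec:tools}

The first lemma rests on the variant of Behrend's sphere construction found by Fox and Loh \cite{FL} and developed by Alon, Moitra and Sudakov \cite{AMS}. Pach and Tomon \cite{PT} used this construction to obtain colorings of the same kind. We give a proof with the parameters that we need.

\begin{lem}\label{lem:color}
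There is an absolute constant $C_0$ such that for all large $M$ there are a set $W\subseteq[0,M)$ with $|W|\ge(1-\exp(-(\log M)^{3/4}))M$ and a coloring $\chi$ of $W$ with at most $M^{C_0/\log\log M}$ colors, having the following property. If $x,y\in W$ are distinct and $\chi(x)=\chi(y)$, then $(x+y)/2$ is an integer that does not belong to $W$.
\end{lem}

\begin{proof}
Let $q=\lfloor(\log M)^{1/20}\rfloor$ and $d=\lceil\log M/\log q\rceil$, so that $M\le q^d\le qM$ and $d=O(\log M/\log\log M)$. For $x\in[0,q^d)$, let $v(x)\in[0,q)^d$ be its vector of digits in base $q$. Let $\mu$ be the mean of $\|v\|_2^2$ over $v\in[0,q)^d$, and put
\[
W=\{x\in[0,M):\mu-d\le\|v(x)\|_2^2\le\mu+d\}.
\]
By Hoeffding's inequality, at most $2qM\exp(-2d/q^4)$ elements of $[0,M)$ lie outside $W$. Since $d/q^4\ge(\log M)^{4/5}/\log q$, this gives the bound on $|W|$.

The number of $u\in\Z^d$ with $\|u\|_2^2\le8d$ is at most $e^{8d}(\sum_{k\in\Z}e^{-k^2})^d\le e^{9d}$. We can therefore color $W$ greedily with at most $e^{9d}$ colors so that distinct $x,y$ with $\|v(x)-v(y)\|_2^2\le8d$ get different colors. Let $\chi(x)$ consist of this color together with $v(x)\bmod2$. This uses at most $e^{10d}$ colors.

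Suppose that $x\ne y$ and $\chi(x)=\chi(y)$. Then $w=(v(x)+v(y))/2$ lies in $[0,q)^d$, so $(x+y)/2$ is an integer with digit vector $w$. If this integer were in $W$, the parallelogram law would give
\[
\|v(x)-v(y)\|_2^2=2\|v(x)\|_2^2+2\|v(y)\|_2^2-4\|w\|_2^2\le8d,
\]
contradicting $\chi(x)=\chi(y)$.
\end{proof}

The labels come from complementary sets of coordinates, as in the simultaneous double product construction of Cohn, Kleinberg, Szegedy and Umans \cite{CKSU}. Let $\Sigma$ be a finite alphabet with a letter $0$.

\begin{lem}\label{lem:label}
Let $k\le e^{\ell/8}$. There are sets $U_1,\dots,U_k,V_1,\dots,V_k\subseteq\Sigma^{2\ell}$, each of size $|\Sigma|^\ell$, with the following properties.
\begin{itemize}
\item[(i)] For each $i$ there is $I_i\subset[2\ell]$ such that $U_i$ is the set of words that vanish outside $I_i$, and $V_i$ is the set of words that vanish on $I_i$.
\item[(ii)] If $i\ne j$, $u\in U_i$ and $v\in V_j$, then $u$ and $v$ both vanish in at least $\ell/4$ common positions.
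\end{itemize}
\end{lem}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ in $\{0,1\}^\ell$ has at most $2^\ell e^{-\ell/8}$ points. Hence we can greedily choose $\sigma^1,\dots,\sigma^k\in\{0,1\}^\ell$ at pairwise distance at least $\ell/4$. Let $I_i=\{2t-\sigma^i_t:t\in[\ell]\}$. Then $|I_i|=\ell$, and $|I_j\setminus I_i|\ge\ell/4$ for $i\ne j$. Words in $U_i$ and in $V_j$ vanish on $I_j\setminus I_i$.
\end{proof}

\section{Saturation over the integers}\label{sec:Z}

We first construct two sparse sets whose sumset is dense, and for which almost all of the sumset is hard to cover.

\begin{prop}\label{prop:Z}
For all large $T$ there are sets $X,Y\subseteq[0,T)$, a set $Z\subseteq X+Y$ and an integer $Q\le T^{O(1/\log\log T)}$ such that
\begin{itemize}
\item[(i)] $|X|,|Y|=o(T)$, $|Z|\ge T/3$ and $|(X+Y)\setminus Z|=o(T)$;
\item[(ii)] $|(a+Y)\cap Z|\le Q$ for all $a\in X$, and $|(X+a)\cap Z|\le Q$ for all $a\in Y$.
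\end{itemize}
\end{prop}

\begin{proof}
Let $\ell=\lceil16C_0\log T/\log\log T\rceil$, $Q=2\cdot32^{2\ell}$ and $M=\lfloor T/Q\rfloor$. Then $M=T^{1-o(1)}$ and $MQ=(1-o(1))T$. Take $W$ and $\chi$ from Lemma \ref{lem:color}. The number of colors is at most $e^{\ell/8}$, so Lemma \ref{lem:label} with $\Sigma=[0,32)$ gives sets $U_i,V_i$ for every color $i$. We read their words as integers in $[0,Q/2)$ written in base $32$. Define
\[
X=\{xQ+u:x\in W,\ u\in U_{\chi(x)}\},\qquad Y=\{yQ+v:y\in W,\ v\in V_{\chi(y)}\}.
\]
Both sets have size at most $32^\ell M=o(T)$. A sum of two such elements is $(x+y)Q+(u+v)$ with $u+v\in[0,Q)$, so it determines both $x+y$ and $u+v$.

Let $\mathcal E$ be the set of $w\in[0,Q)$ for which at least $\ell/4$ of the lowest $2\ell$ digits are $0$ or $1$. The average number of such digits is $\ell/8$, so $|\mathcal E|=o(Q)$ by Hoeffding's inequality. By Lemma \ref{lem:label}(i), we have $U_i+V_i=[0,Q/2)$ for every $i$. By Lemma \ref{lem:label}(ii), we have $U_i+V_j\subseteq\mathcal E$ for $i\ne j$, since in a position where both summands vanish, the sum has only the carry. Let
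\[
Z=\{2mQ+w:m\in W,\ w\in[0,Q/2)\setminus\mathcal E\}.
\]
Taking $x=y=m$ shows that $Z\subseteq X+Y$, and $|Z|=(1/2-o(1))T$.

Consider any other element $(x+y)Q+w$ of $X+Y$. If $w\notin\mathcal E$, then $\chi(x)=\chi(y)$, so $w<Q/2$ and $x+y=2m$ for an integer $m\in[0,M)$, which must lie outside $W$. Hence
\[
|(X+Y)\setminus Z|\le2M|\mathcal E|+(M-|W|)Q=o(T),
\]
which completes the proof of (i).

Finally, suppose that $(xQ+u)+(yQ+v)\in Z$. Then $u+v\notin\mathcal E$, so $\chi(x)=\chi(y)$. Also $(x+y)/2\in W$, so $x=y$ by Lemma \ref{lem:color}. Thus either summand confines the sum to an interval of length $Q$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
(a) Let $\delta=(\lambda-2)/8$, and apply Proposition \ref{prop:Z} with $T=\lfloor\delta n\rfloor$. Let
\[
A=P\cup(X+T)\cup(Y+3T),
\]
where $P$ is the interval of $n-|X|-|Y|$ integers ending at $0$. Then $|A|=n$ and $A\subseteq[-n,4T)$, so $|A+A|\le2n+8T\le\lambda n$.

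The set $Z+4T$ is contained in $A+A$ and in $[4T,6T)$. A sum that involves $P$, or that has both terms in $X+T$, is less than $4T$. A sum with both terms in $Y+3T$ is at least $6T$. By Proposition \ref{prop:Z}(ii), every translate $A+a$ with $a\in A$ therefore contains at most $Q$ elements of $Z+4T$. If $|A'|\le T/(6Q)$, then $A+A'$ misses at least $T/6$ elements of $A+A$. This is more than $\epsilon|A+A|$ when $\epsilon\le\delta/(7\lambda)$, and $T/(6Q)\ge n^{1-C/\log\log n}$ for large $n$.

(b) Let $k=\lceil52/(1-\epsilon)\rceil$, and apply Proposition \ref{prop:Z} with $T=n$. Put
\[
X^*=\bigcup_{i=1}^k(X+2in),\qquad Y^*=\bigcup_{j=1}^k(Y+2kjn),\qquad A=P\cup X^*\cup Y^*,
\]
where $P$ is the interval ending at $0$ whose length makes $|A|=n$. The five sets $P+P$, $P+X^*$, $P+Y^*$, $X^*+X^*$ and $Y^*+Y^*$ have total size at most $14kn$. The set $X^*+Y^*$ consists of $k^2$ translates of $X+Y$, lying in disjoint intervals of length $2n$. Hence
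\[
k^2n/3\le|A+A|\le16k^2n.
\]
Let $Z^*$ be the union of the corresponding $k^2$ translates of $Z$. By Proposition \ref{prop:Z}, we have $|(X^*+Y^*)\setminus Z^*|=o(n)$. Moreover, $a+Y^*$ contains at most $kQ$ elements of $Z^*$ for each $a\in X^*$, and so does $X^*+a$ for each $a\in Y^*$. If $|A'|\le n/Q$, it follows that
\[
|A+A'|\le14kn+o(n)+2kQ|A'|\le17kn\le\frac{51}{k}|A+A|<(1-\epsilon)|A+A|.
\]

In both cases $A+A$ lies in an interval of length $O_{\lambda,\epsilon}(n)$. Reducing modulo any larger prime gives the statement for $\Z_p$.
\end{proof}

\section{Saturation over vector spaces}\label{sec:F}

In this section $p$ is a fixed prime, implied constants may depend on $p$, and we write $h$ for $h_p$.

\subsection{Upper bound}

We use Ruzsa's analog of Freiman's theorem \cite{Ruz}: if $A$ is a finite subset of a vector space over $\F_p$ and $|A+A|\le\lambda|A|$, then $A$ lies in a coset of a subspace of size $O_{\lambda}(|A|)$.

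Identify functions on $\F_p^n$ with polynomials of degree at most $p-1$ in each variable. Let $m(D)$ be the number of monomials of total degree at most $D$. We need two estimates:
\begin{align}
m(D)&\le x^{-D}(1+x+\dots+x^{p-1})^n&&\text{for }0<x\le1,\label{eq:m1}\\
m\big((p-1)(n/2-t\sqrt n)\big)&\le e^{-2t^2}p^n&&\text{for }t\ge0.\label{eq:m2}
\end{align}
The first follows by expanding the product, and the second is Hoeffding's inequality.

Given a linearly ordered set $A\subseteq\F_p^n$, let $L_D(A)$ be the set of $a\in A$ for which some polynomial of degree at most $D$ is nonzero at $a$ and vanishes at all earlier elements of $A$. Choosing one such polynomial for each $a$ gives a linearly independent family, so $|L_D(A)|\le m(D)$.

The next lemma is an unbalanced version of Ellenberg's argument \cite{Ell}, which combines the Croot--Lev--Pach lemma \cite{CLP} with a theorem of Meshulam \cite{Mes} on spaces of matrices of bounded rank. We give a direct proof that identifies the covering sets. It will be important in Section \ref{sec:prune} that the covering set in $A$ does not depend on the order on $B$.

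\begin{lem}\label{lem:lead}
Let $A,B\subseteq\F_p^n$ be linearly ordered, and let $D_1,D_2,D_3\ge0$ satisfy $D_1+D_2+D_3\ge(p-1)n$. For $z\in A+B$, let $z=a_z+b_z$ be the representation in which $b_z\in B$ is as early as possible. Then all but at most $m(D_3)$ elements $z\in A+B$ satisfy $a_z\in L_{D_1}(A)$ or $b_z\in L_{D_2}(B)$.
\end{lem}

\begin{proof}
Let $S$ be the set of exceptions, and suppose that $|S|>m(D_3)$. Replacing each exponent $e$ by $p-1-e$ shows that at most $m(D_3)$ monomials have degree greater than $D_1+D_2$. Hence there is a nonzero function $P$, supported on $S$, of degree at most $D_1+D_2$.

Let $b$ be the earliest element of $B$ for which $P$ does not vanish on $A+b$. Let $a$ be the earliest element of $A$ with $P(a+b)\ne0$, and put $z=a+b$. Then $z\in S$, and $b_z=b$ by the choice of $b$. Therefore $a\notin L_{D_1}(A)$ and $b\notin L_{D_2}(B)$.

Since $b\notin L_{D_2}(B)$, there are scalars $c_{b'}$, indexed by the elements $b'$ of $B$ preceding $b$, such that $F(b)=\sum_{b'}c_{b'}F(b')$ for every polynomial $F$ of degree at most $D_2$. Consider
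\[
R(x)=P(x+b)-\sum_{b'}c_{b'}P(x+b').
\]
In the expansion of $P(x+y)$, the coefficient of any monomial in $x$ of degree greater than $D_1$ is a polynomial in $y$ of degree less than $D_2$. These terms cancel in $R$, so $\deg R\le D_1$. By the choice of $b$, we have $R(x)=P(x+b)$ for all $x\in A$. Thus $R$ is nonzero at $a$ and vanishes at all earlier elements of $A$. This says that $a\in L_{D_1}(A)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:F}(a) and \ref{thm:curve}(a)]
By Ruzsa's theorem, we may translate $A$ and assume that $A\subseteq\F_p^n$ with $p^n=O_\lambda(|A|)$. We may also assume that $|A|$ is large. Apply Lemma \ref{lem:lead} with $B=A$ and $D_1=D_2$, and let $A'=L_{D_1}(A)$. Then $|A'|\le m(D_1)$, and $A+A'$ misses at most $m(D_3)$ elements of $A+A$.

For Theorem \ref{thm:curve}(a), take $D_1=\theta(p-1)n$ and $D_3=(1-2\theta)(p-1)n$. By \eqref{eq:h} and \eqref{eq:m1}, we have $m(D_1)\le p^{h(\theta)n}$ and $m(D_3)\le p^{h(1-2\theta)n}$.

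For Theorem \ref{thm:F}(a), choose $t=O_{\lambda,\epsilon}(1)$ with $e^{-2t^2}p^n\le\epsilon|A|$, and take
\[
D_1=(p-1)(n/4+t\sqrt n/2),\qquad D_3=(p-1)(n/2-t\sqrt n).
\]
Then $m(D_3)\le\epsilon|A+A|$ by \eqref{eq:m2}. Using \eqref{eq:m1} with the value of $x$ that attains the minimum in \eqref{eq:h} for $\theta=1/4$ gives $m(D_1)\le p^{\gamma_pn}e^{O(t\sqrt n)}$.
\end{proof}

\subsection{Lower bound construction}

We will use the following result of Pebody, a special case of which was proved independently by Norin \cite{Nor}. A distribution $\pi$ on $[0,p)$ is \emph{decreasing} if $\pi(0)\ge\pi(1)\ge\dots\ge\pi(p-1)$.

\begin{thm}[\cite{Peb}]\label{thm:Peb}
If three decreasing distributions on $[0,p)$ have means summing to $p-1$, then they are the marginals of a random triple whose sum is always $p-1$.
\end{thm}

For $0<\theta\le1/2$, let $\pi_\theta$ be the distribution on $[0,p)$ with $\pi_\theta(j)$ proportional to $x^j$, where $x$ attains the minimum in \eqref{eq:h}. It is decreasing and has full support. Differentiating in $x$ shows that its mean is $\theta(p-1)$, and it follows that $H(\pi_\theta)=h(\theta)\log p$. The distribution $\pi_{1/2}$ is uniform.

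\begin{prop}\label{prop:F}
Let $1/4\le\theta\le1/3$ and $\delta>0$. There are arbitrarily large vector spaces $G$ over $\F_p$, sets $X,Y\subseteq G$ and a set $Z\subseteq X+Y$ such that
\begin{itemize}
\item[(i)] $|Z|\ge|G|^{h(1-2\theta)-o(1)}$, and if $\theta=1/4$ then $|Z|=(1-o(1))|G|$;
\item[(ii)] if $X'\subseteq X$ and $Y'\subseteq Y$ have size at most $|G|^{h(\theta)-\delta}$, then $(X'+Y)\cup(X+Y')$ contains only $o(|Z|)$ elements of $Z$.
\end{itemize}
\end{prop}

\begin{proof}
Let $n$ be large. We identify $\F_p^n$ with $[0,p)^n\subset\Z^n$. Until Step 4, the symbol $+$ denotes addition in $\Z^n$, and $\oplus$ denotes addition modulo $p$.

\vspace{0.1cm}
\noindent\textbf{Step 1.} We begin by restricting the frequencies of the symbols. Let $\pi=\pi_\theta$, and let $\rho(j)=\pi_{1-2\theta}(p-1-j)$. Then $\rho$ has mean $2\theta(p-1)$, and $H(\rho)=h(1-2\theta)\log p\ge H(\pi)$.

Let $\mathcal C$ be the set of distributions of pairs $(a,b)\in[0,p)^2$ for which $a$ and $b$ both have distribution $\pi$, and $a+b\bmod p$ has distribution $\rho$. This set is compact and convex, and it is nonempty by Theorem \ref{thm:Peb} applied to $\pi_\theta,\pi_\theta,\pi_{1-2\theta}$. Since the mean of $\rho$ is twice the mean of $\pi$, every member of $\mathcal C$ is supported on pairs with $a+b\le p-1$. Let $\mu\in\mathcal C$ have maximum entropy. By strict concavity, $\mu$ is unique and hence symmetric. In particular $\mu(0,1)=\mu(1,0)=\rho(1)/2>0$, so $a+b$ does not determine $(a,b)$, and
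\[
H(\mu)>H(\rho).
\]

Let $t=n^{3/5}$. Let $Z_0$ be the set of vectors in $[0,p)^n$ in which every symbol $j$ occurs within $t$ of $\rho(j)n$ times. Let $X_0$ be the set of those in which every symbol $j$ occurs within $2pt$ of $\pi(j)n$ times. By Stirling's formula,
\[
|X_0|=e^{H(\pi)n+o(n)},\qquad|Z_0|=e^{H(\rho)n+o(n)}.
\]
If $\theta=1/4$, then $\rho$ is uniform and $|Z_0|=(1-o(1))p^n$.

\begin{claim}\label{cl:types}
There are numbers $R=e^{(H(\mu)-H(\rho))n+o(n)}$ and $\Delta=e^{(H(\mu)-H(\pi))n+o(n)}$, and a set $K\subseteq\{0,1\}^n$ with $0\in K$ and $|K|\le\exp(O(n^{3/5}\log n))$, such that
\begin{itemize}
\item[(1)] every $z\in Z_0$ has at least $R$ representations $z=x+y$ with $x,y\in X_0$;
\item[(2)] for every $x\in X_0$, the set $N(x)=\{y\in X_0:x\oplus y\in Z_0\}$ has size at most $\Delta$;
\item[(3)] if $x,y\in X_0$ and $z=x\oplus y\in Z_0$, then $x+y=z+p\kappa$ for some $\kappa\in K$.
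\end{itemize}
\end{claim}

\begin{proof}
(1) Suppose that $z$ has $n_c$ coordinates equal to $c$. Choose nonnegative integers $n_{ab}$, for $a+b=c$, that sum to $n_c$ and are within $1$ of $n_c\mu(a,b)/\rho(c)$. Then $|n_{ab}-\mu(a,b)n|\le t+1$. For each $c$, split these $n_c$ coordinates into classes of sizes $n_{ab}$, and set $(x_i,y_i)=(a,b)$ on the class indexed by $(a,b)$. Every such splitting gives $x,y\in X_0$ with $x+y=z$. By Stirling's formula, the number of splittings is $e^{(H(\mu)-H(\rho))n+o(n)}$.

(2) For $y\in N(x)$, let $\nu$ be the empirical distribution of the pairs $(x_i,y_i)$. It satisfies the linear conditions defining $\mathcal C$ up to an error $o(1)$, so $H(\nu)\le H(\mu)+o(1)$ by compactness. Given $x$ and $\nu$, there are at most $e^{(H(\nu)-H(\pi))n+o(n)}$ choices for $y$, and there are only $n^{O(1)}$ choices for $\nu$.

(3) We have $x+y-z=p\kappa$ with $\kappa\in\{0,1\}^n$. The mean of $\rho$ is twice the mean of $\pi$, so the coordinates of $x+y-z$ sum to $O(t)$. We can thus take $K$ to be a Hamming ball of radius $O(t)$ about $0$.
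\end{proof}

\noindent\textbf{Step 2.} Next we hash. Choose a prime $M$ with $R/(2n)\le M\le R/n$. Since $H(\mu)>H(\rho)$, we have $\log M=\Theta(n)$. Take $W$ and $\chi$ from Lemma \ref{lem:color}, and regard $W$ as a subset of $\Z_M$. Choose $r_0\in\Z_M$ and $r\in\Z_M^n$ independently and uniformly at random. For $v\in\Z^n$, define the elements
\[
\phi(v)=r_0+\langle r,v\rangle,\qquad\psi(v)=r_0+\tfrac12\langle r,v\rangle
\]
of $\Z_M$, so that $\psi(x+y)=(\phi(x)+\phi(y))/2$. Call $z\in Z_0$ \emph{good} if
\begin{itemize}
\item[(G1)] $\psi(z+p\kappa)\in W$ for every $\kappa\in K$, and
\item[(G2)] $z=x+y$ for some $x,y\in X_0$ with $\phi(x)=\phi(y)$.
\end{itemize}
Each value of $\psi$ is uniformly distributed, so (G1) fails with probability at most
\[
|K|\exp(-(\log M)^{3/4})=o(1).
\]

To handle (G2), consider integer vectors whose entries have absolute value less than $p$. A line through the origin in $\mathbb Q^n$ contains fewer than $2p$ of them. If two such vectors are linearly independent over $\mathbb Q$, then they have a nonzero $2\times2$ minor of absolute value less than $2p^2<M$, so they are also independent modulo $M$. The differences $x-y$ arising from the representations in Claim \ref{cl:types}(1) are distinct. Hence at least $nM/(4p)$ of them are nonzero and pairwise independent modulo $M$. The corresponding events $\langle r,x-y\rangle=0$ are pairwise independent, and each has probability $1/M$. By Chebyshev's inequality, (G2) fails with probability at most $4p/n$.

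By Markov's inequality, with probability $1-o(1)$ all but $o(|Z_0|)$ elements of $Z_0$ are good.

\vspace{0.1cm}
\noindent\textbf{Step 3.} We now show that the pairs with equal hash values are evenly spread. For $x\in X_0$, let $d(x)$ be the number of $y\in N(x)$ with $\phi(y)=\phi(x)$. Applying the same independence observation to the vectors $y-x$ with $y\in N(x)\setminus\{x\}$ gives
\[
\E[d(x)^2]\le2+2\left(\frac{\Delta^2}{M^2}+\frac{2p\Delta}{M}\right).
\]
Here $\Delta/M=e^{(H(\rho)-H(\pi))n+o(n)}$ and $H(\rho)\ge H(\pi)$, so $\E[d(x)^2]\le e^{o(n)}(|Z_0|/|X_0|)^2$. By Markov's inequality, we can fix $r_0$ and $r$ such that all but $o(|Z_0|)$ elements of $Z_0$ are good and
\begin{equation}\label{eq:deg}
\sum_{x\in X_0}d(x)^2\le e^{o(n)}\frac{|Z_0|^2}{|X_0|}.
\end{equation}

\noindent\textbf{Step 4.} Finally, we attach the labels. The coloring $\chi$ has $e^{O(n/\log n)}$ colors, so Lemma \ref{lem:label} applies with $\Sigma=\F_p^4$ and some $\ell=\Theta(n/\log n)$. Let $G=\F_p^n\times\Sigma^{2\ell}$, a vector space of size $p^{n+o(n)}$. Let $\mathcal E\subseteq\Sigma^{2\ell}$ be the set of words with at least $\ell/4$ zero letters. As $|\Sigma|\ge16$, the average number of zero letters is at most $\ell/8$, so $|\mathcal E|=o(|\Sigma|^{2\ell})$. By Lemma \ref{lem:label}, we have $U_i+V_i=\Sigma^{2\ell}$ for all $i$, and $U_i+V_j\subseteq\mathcal E$ for $i\ne j$. Define
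\begin{align*}
X&=\{(x,u):x\in X_0,\ \phi(x)\in W,\ u\in U_{\chi(\phi(x))}\},\\
Y&=\{(y,v):y\in X_0,\ \phi(y)\in W,\ v\in V_{\chi(\phi(y))}\},\\
Z&=\{(z,w):z\in Z_0\text{ is good},\ w\in\Sigma^{2\ell}\setminus\mathcal E\}.
\end{align*}
If $z$ is good and $x,y$ are as in (G2), then $\phi(x)=\phi(y)=\psi(z)$, which lies in $W$ by (G1). Hence $Z\subseteq X+Y$. Also $|Z|=(1-o(1))|Z_0||\Sigma|^{2\ell}$, which gives (i).

Suppose that $(z,w)\in Z$ is the sum in $G$ of $(x,u)\in X$ and $(y,v)\in Y$. Since $w\notin\mathcal E$, the elements $\phi(x)$ and $\phi(y)$ of $W$ have the same color. By Claim \ref{cl:types}(3), their average in $\Z_M$ is $\psi(z+p\kappa)$ for some $\kappa\in K$, and this lies in $W$ by (G1). Lemma \ref{lem:color} now forces $\phi(x)=\phi(y)$.

Let $X',Y'$ be as in (ii), and let $S\subseteq X_0$ be the set of first components of the elements of $X'\cup Y'$. For large $n$ we have $|S|\le p^{-\delta n/2}|X_0|$. By the previous paragraph, the elements of $Z$ in $(X'+Y)\cup(X+Y')$ have at most $\sum_{x\in S}d(x)$ distinct first components. By the Cauchy--Schwarz inequality and \eqref{eq:deg},
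\[
\sum_{x\in S}d(x)\le e^{o(n)}|Z_0|\sqrt{|S|/|X_0|}=o(|Z_0|).
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:F}(b) and \ref{thm:curve}(b)]
Take $G,X,Y,Z$ from Proposition \ref{prop:F}, with $\delta/2$ in place of $\delta$. Let $E$ be a vector space over $\F_p$ of fixed size $k>1$, and define $A\subseteq E\times E\times G$ by
\[
A=(\{0\}\times\{0\}\times G)\cup(E\times\{0\}\times X)\cup(\{0\}\times E\times Y).
\]
Then $|G|\le|A|\le2k|G|$ and $|A+A|\le k^2|G|\le k^2|A|$. If $i,j\in E$ are both nonzero, then an element $(i,j,g)$ of $A+A$ can arise only as $(i,0,x)+(0,j,y)$ with $x\in X$ and $y\in Y$.

Let $A'\subseteq A$ have size at most $|A|^{h(\theta)-\delta}$, which is at most $|G|^{h(\theta)-\delta/2}$ when $G$ is large. Applying Proposition \ref{prop:F}(ii) for each pair $(i,j)$, we see that $A+A'$ misses at least $(1-o(1))(k-1)^2|Z|$ elements of $A+A$. Taking $k=p$ proves Theorem \ref{thm:curve}(b).

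When $\theta=1/4$, the number of missed elements is at least $(1-o(1))(1-1/k)^2|A+A|$. Choose $k$ with $(1-1/k)^2>\epsilon$. Then $\sat_\epsilon(A)>|A|^{\gamma_p-\delta}$ once $G$ is large, and letting $\delta$ tend to $0$ proves Theorem \ref{thm:F}(b).
\end{proof}

\section{Saturation after removing a few elements}\label{sec:prune}

\subsection{Upper bound}

If $D_1$ is slightly below the average degree, then $D_2$ in Lemma \ref{lem:lead} can be taken close to $\sqrt n$. The difficulty is that $L_{D_1}(A)$, although small, may account for most of the sums, and deleting it only produces a new such set. We therefore first delete elements according to a potential function, and then order $B$ at random.

\begin{proof}[Proof of Theorem \ref{thm:prune}(a)]
By the Pl\"unnecke--Ruzsa inequality (see \cite{TV}), we have $|A+A|,|B+B|\le\lambda^2|A|$, so $A\cup B$ has doubling at most $3\lambda^2$. By Ruzsa's theorem, we may translate both sets and assume that $A,B\subseteq\F_p^n$ with $p^n=O_{p,\lambda}(|A|)$.

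For $S\subseteq A$, let $r_S(z)$ be the number of representations $z=a+b$ with $a\in S$ and $b\in B$, and define
\[
\Phi(S)=\sum_{z\in S+B}\left(1+\frac12+\dots+\frac1{r_S(z)}\right).
\]
Deleting $a$ from $S$ decreases $\Phi$ by exactly
\[
w_S(a)=\sum_{b\in B}\frac1{r_S(a+b)}.
\]
We have $\Phi(A)\le p^n(1+n\log p)$, so $\Lambda=\Phi(A)/(\epsilon|A|)$ satisfies $\Lambda=O_{p,\lambda,\epsilon}(n)$. Starting from $S=A$, delete elements with $w_S(a)>\Lambda$ one at a time for as long as possible. Since $\Phi\ge0$, at most $\epsilon|A|$ elements are deleted. The remaining set $A^*$ satisfies $w_{A^*}(a)\le\Lambda$ for all $a\in A^*$.

Let $t=\sqrt{\log n}$, and take
\[
D_1=D_3=(p-1)(n/2-t\sqrt n),\qquad D_2=2(p-1)t\sqrt n.
\]
By \eqref{eq:m2}, we have $m(D_1)=m(D_3)\le p^n/n^2$. Fix any order on $A^*$, order $B$ uniformly at random, and apply Lemma \ref{lem:lead} to $A^*$ and $B$. For $a\in A^*$ and $b\in B$, the sum $z=a+b$ satisfies $a_z=a$ with probability $1/r_{A^*}(z)$. So the expected number of $z$ with $a_z=a$ is $w_{A^*}(a)\le\Lambda$. The set $L_{D_1}(A^*)$ does not depend on the order on $B$. Hence there is an order on $B$ for which at most $\Lambda m(D_1)$ elements $z$ have $a_z\in L_{D_1}(A^*)$.

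For this order, let $B'=L_{D_2}(B)$. By Lemma \ref{lem:lead},
\[
|(A^*+B)\setminus(A^*+B')|\le\Lambda m(D_1)+m(D_3)=O_{p,\lambda,\epsilon}(|A|/n).
\]
As $|A^*+B|\ge|B|=|A|$, this is at most $\epsilon|A^*+B|$ for large $|A|$. Finally,
\[
|B'|\le m(D_2)\le(n+1)^{D_2}=\exp\big(O_p(n^{1/2}(\log n)^{3/2})\big).\qedhere
\]
\end{proof}

\subsection{Lower bound construction}

The following is an arithmetic version of the construction of graphs with many induced matchings of linear size due to Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLNRRS}.

\begin{proof}[Proof of Theorem \ref{thm:prune}(b)]
Let $d$ be large, $\Omega=[-d,d]^d\subset\Z^d$ and $Y=\{-1,1\}^d$. For $x\in\Omega$, obtain $f(x)\in x+Y$ by adding $1$ to each nonnegative coordinate and subtracting $1$ from each negative coordinate. The map $f$ is injective, and
\[
\|f(x)\|_2^2-\|x\|_2^2=2\|x\|_1+d.
\]
By Hoeffding's inequality, this difference is within $d^2/10$ of $d^2$ for all but $o(|\Omega|)$ points $x$. By pigeonholing, there is a set $X$ of at least $|\Omega|/11$ such points for which the values $\|x\|_2^2$ lie in a single arc of length $d^2/5$ modulo $2d^2$. For all $x,x'\in X$, the difference $\|f(x')\|_2^2-\|x\|_2^2$ is then within $3d^2/10$ of an odd multiple of $d^2$, so its absolute value is at least $7d^2/10$.

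Fix $y\in Y$. If $x\in X$ and $x+y\in f(X)$, then $|2\langle x,y\rangle+d|\ge7d^2/10$, so $|\langle x,y\rangle|\ge d^2/4$. Hoeffding's inequality gives
\begin{equation}\label{eq:few}
|(X+y)\cap f(X)|\le2e^{-d/32}|\Omega|.
\end{equation}

Let $N=(2d+3)^d$, so that $N\le e|\Omega|\le30|X|$. The additive map $\iota(x)=\sum_jx_j(2d+3)^{j-1}$ is injective on $[-d-1,d+1]^d$, and sends this box into $[-N/2,N/2]$. Let
\[
A=\iota(X),\qquad B=\iota(Y)\cup\{N+1,\dots,N+|A|-2^d\}.
\]
Then $|A|=|B|$ and $A+B\subseteq[-N/2,5N/2]$, so $|A+B|\le100|A|$.

Let $A^*=\iota(X^*)$ with $X^*\subseteq X$ and $|X^*|\ge|X|/2$. The sumset $A^*+B$ contains $\iota(f(X^*))$, which has at least $|A|/2$ elements. The translates of $A$ by elements of $B\setminus\iota(Y)$ lie above $N/2$, so they miss this set. By \eqref{eq:few}, if $|B'|\le e^{d/40}$, then $A^*+B'$ contains only $o(|A|)$ of its elements. Hence $A^*+B'$ misses at least $|A|/3\ge|A^*+B|/300$ elements of $A^*+B$. Since $\log|A|=(1+o(1))d\log d$, we have $e^{d/40}\ge|A|^{1/(50\log\log|A|)}$ for large $d$.
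\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem \ref{thm:Z} settles the exponent over the integers, but not the size of the $o(1)$ term. We have not improved the upper bound $\sat_\epsilon(A)=o(|A|)$ of \cite{FLPZ}, which comes from the triangle removal lemma and is quantitatively very weak.

\begin{ques}
Fix $\lambda,\epsilon>0$. Is there $c>0$ such that every large $A\subset\Z$ with $|A+A|\le\lambda|A|$ satisfies $\sat_\epsilon(A)\le|A|/(\log|A|)^c$?
\end{ques}

Theorem \ref{thm:prune}(b) rules out the bound of Theorem \ref{thm:prune}(a) over $\Z$, but it leaves room for a weaker positive statement.

\begin{ques}
Let $A,B\subset\Z$ satisfy $|A|=|B|$ and $|A+B|=O(|A|)$, and fix $\epsilon>0$. Are there always $A^*\subseteq A$ and $B'\subseteq B$ with $|A^*|\ge(1-\epsilon)|A|$, $|B'|\le|A|^{o(1)}$ and $|A^*+B'|\ge(1-\epsilon)|A^*+B|$?
\end{ques}

\end{document}
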